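\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\arcosh}{\operatorname{arcosh}}

\begin{document}
\title{A short proof of the survival asymptotics for\\
branching diffusions in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS 2020 subject classification:} 60J80; 60K37, 60J60}
\footnotetext{\emph{Key words and phrases:} Branching diffusion, random
environment, survival probability, heat kernel, Bougerol's identity}}

\begin{abstract}
B\"oinghoff and Hutzenthaler showed that the survival probability of a
branching diffusion in random environment has five asymptotic regimes, and
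they computed the limiting constant in each of them. We give a short,
self-contained proof of their theorem, including all constants. A bounded
martingale expresses the survival probability at any finite time as the
expectation of an elementary function of one Gaussian variable. Each of the
five limits then follows by dominated convergence. The proof uses neither
exponential functionals of Brownian motion nor fluctuation theory.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

Kurtz (1978) proved that nearly critical branching processes in an i.i.d.\
environment have a diffusion limit. B\"oinghoff and Hutzenthaler (2012) named
this limit the \emph{branching diffusion in random environment} (BDRE) and
found the exact long-time behavior of its survival probability. The purpose
of this note is to derive their result from It\^o's formula, Girsanov's
theorem and calculus.

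Fix $\alpha\in\R$ and $\sigma_b,\sigma_e\in(0,\infty)$, and let $W^{(b)}$ and
$W^{(e)}$ be independent standard Brownian motions. The BDRE consists of a
population size $Z_t\geq0$ and an environment $S_t$, which form the strong
solution of
\begin{equation}\label{eq:BDRE}
\begin{split}
 dZ_t&=\tfrac12\sigma_e^2Z_t\,dt+Z_t\,dS_t+\sigma_b\sqrt{Z_t}\,dW^{(b)}_t,\\
 dS_t&=\alpha\,dt+\sigma_e\,dW^{(e)}_t,\qquad S_0=0.
\end{split}
\end{equation}
We write $\P^z$ when $Z_0=z$. Throughout, $z\in(0,\infty)$ is fixed and
\begin{equation}\label{eq:parameters}
 x:=\frac{\sigma_e^2}{\sigma_b^2}\,z,\qquad
 \gamma:=\frac{\alpha}{\sigma_e^2},\qquad
 \beta:=-2\gamma .
\end{equation}

We begin with a formula for finite times. For $w\in[0,\infty)$ and $y\in\R$,
define $\rho(w,y)\geq|y|$ and $D(w,y)\geq0$ by
\begin{equation}\label{eq:rho}
 \cosh\frac{\rho(w,y)}2=\cosh\frac y2+\frac w2\,e^{y/2},
 \qquad
 D(w,y):=\frac{\rho(w,y)^2-y^2}{2}.
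\end{equation}
The function $D$ is continuous, and $D(w,y)=0$ if and only if $w=0$.

\begin{proposition}\label{p:formula}
For every $t\in(0,\infty)$,
\begin{equation}\label{eq:formula}
 \P^z(Z_t>0)=\E\Bigl[1-\exp\Bigl(-\frac{D(x,S_t)}{\sigma_e^2t}\Bigr)\Bigr].
\end{equation}
\end{proposition}

\noindent
We prove this in Section~\ref{sec:extinction}. The right-hand side involves
the environment only through the Gaussian variable $S_t$, so its asymptotics
can be read off directly. They are given by the following theorem, which is
Theorem~5 of~\cite{BH}.

\begin{theorem}[B\"oinghoff and Hutzenthaler]\label{thm:main}
Let $\alpha\in\R$ and $\sigma_b,\sigma_e,z\in(0,\infty)$. Then
\begin{alignat}{2}
 \lim_{t\to\infty}\P^z(Z_t>0)
   &=1-\Bigl(1+\frac{\sigma_e^2}{\sigma_b^2}z\Bigr)^{-2\alpha/\sigma_e^2}
   &\quad&\text{if }\gamma>0,\label{eq:super}\\
 \lim_{t\to\infty}\sqrt t\;\P^z(Z_t>0)
   &=\frac{\sqrt2}{\sqrt\pi\,\sigma_e}
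     \log\Bigl(1+\frac{\sigma_e^2}{\sigma_b^2}z\Bigr)
   &&\text{if }\gamma=0,\label{eq:crit}\\
 \lim_{t\to\infty}t^{3/2}e^{\frac{\alpha^2}{2\sigma_e^2}t}\,\P^z(Z_t>0)
   &=\frac{8}{\sigma_e^3}\int_0^\infty(1-e^{-xa})\phi_\beta(a)\,da
   &&\text{if }\gamma\in(-1,0),\label{eq:weak}\\
 \lim_{t\to\infty}\sqrt t\,e^{\frac{\sigma_e^2}{2}t}\,\P^z(Z_t>0)
   &=z\,\frac{\sqrt2\,\sigma_e}{\sqrt\pi\,\sigma_b^2}
   &&\text{if }\gamma=-1,\label{eq:inter}\\
 \lim_{t\to\infty}e^{-(\alpha+\frac{\sigma_e^2}{2})t}\,\P^z(Z_t>0)
   &=2z\,\frac{-\alpha-\sigma_e^2}{\sigma_b^2}
   &&\text{if }\gamma<-1,\label{eq:strong}
\end{alignat}
where, for $a\in(0,\infty)$,
\begin{equation}\label{eq:phi}
 \phi_\beta(a):=\frac{\Gamma(\frac{\beta+2}2)}{\sqrt2\,\pi}\,e^{-a}a^{-\beta/2}
 \int_0^\infty\!\!\int_0^\infty u^{(\beta-1)/2}e^{-u}
 \frac{\xi\sinh\xi\,\cosh\xi}{(u+a\cosh^2\xi)^{(\beta+2)/2}}\,d\xi\,du .
\end{equation}
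All five limits are finite and strictly positive.
\end{theorem}

\noindent
Section~\ref{sec:asymptotics} contains the proof. There the limit
in~\eqref{eq:weak} first appears as the single integral
\begin{equation}\label{eq:weak.simple}
 \frac{1}{\sqrt{2\pi}\,\sigma_e^3}\int_\R e^{\gamma y}D(x,y)\,dy .
\end{equation}
A separate calculation, Lemma~\ref{l:constant}, converts this into the triple
integral of the original statement.

Formula~\eqref{eq:weak.simple} also explains where the phase transitions lie.
The function $D(x,y)$ is of order $y$ as $y\to\infty$ and of order $|y|e^{y}$
as $y\to-\infty$. So the integral converges exactly for $\gamma\in(-1,0)$.
For $\gamma\geq0$ the right tail of $D$ determines the limit, and for
$\gamma\leq-1$ the left tail does.

Let us compare this with earlier proofs. The argument in~\cite{BH} reduces
the problem, by a time change, to the exponential functional
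$A_t=\int_0^te^{2B_s}ds$ of a Brownian motion $B$ with drift. It then uses the
gamma identity of Dufresne (1990), two oscillatory integral formulas for the
density of $1/(2A_t)$ from Dufresne (2001) and Matsumoto and Yor (2003), and a
second moment estimate. Palau and Pardo (2017) extended this approach to
stable branching mechanisms. The recent treatment of the subcritical regimes
by Li, Zheng and Zhou (2026) rests on the joint density of $(A_t,B_t)$ from
Yor (1992) and on moment estimates. Palau, Pardo and Smadi (2016) and Li and
Xu (2018) obtained the five regimes for L\'evy environments; the latter work
uses conditioned L\'evy processes and expresses the constants through renewal
functions. These later papers cover more general models, whereas our argument
is specific to~\eqref{eq:BDRE}.

Proposition~\ref{p:formula} is a known Brownian identity in another form.
Theorem~4.1 and Proposition~4.2 in the survey of Matsumoto and Yor (2005) give
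\begin{equation}\label{eq:MY}
 \E\bigl[e^{-\lambda/A_t}\,\big|\,B_t=y\bigr]
 =\exp\Bigl(-\frac{\arcosh^2(\cosh y+\lambda e^{-y})-y^2}{2t}\Bigr),
 \qquad\lambda\geq0;
\end{equation}
see Alili and Gruet (1997) for a closely related identity and its meaning in
hyperbolic geometry. Combining~\eqref{eq:MY} with Corollary~4 of~\cite{BH}
would yield~\eqref{eq:formula}, but we use neither result. Our direct proof
borrows the idea behind the proof of Bougerol's identity by Alili, Dufresne
and Yor (1997), which is to recognize a hyperbolic function of Brownian motion
by its generator. What this note contributes is the martingale derivation
of~\eqref{eq:formula} from~\eqref{eq:BDRE} and the deduction of all of
Theorem~\ref{thm:main} from this one formula.

\section{The extinction probability}
\label{sec:extinction}

We first scale out $\sigma_b$ and $\sigma_e$. Put
$X_t:=\sigma_e^2\sigma_b^{-2}Z_{t/\sigma_e^2}$, $Y_t:=S_{t/\sigma_e^2}$ and
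$W_t:=\sigma_eW^{(b)}_{t/\sigma_e^2}$. Then $(Y_t-\gamma t)_{t\geq0}$ and
$(W_t)_{t\geq0}$ are independent standard Brownian motions, and
\begin{equation}\label{eq:X}
 dX_t=\tfrac12X_t\,dt+X_t\,dY_t+\sqrt{X_t}\,dW_t,\qquad X_0=x .
\end{equation}
Let $N$ be a standard normal variable and let
$g_t(r):=(2\pi t)^{-1/2}e^{-r^2/(2t)}$ be the heat kernel. Both $Y_t$ and
$\gamma t+\sqrt tN$ have the density $e^{\gamma y-\gamma^2t/2}g_t(y)$.

\begin{proof}[Proof of Proposition~\ref{p:formula}]
For $t>0$ and $w\geq0$, define
\begin{equation}\label{eq:q}
 q_t(w):=\E\Bigl[\exp\Bigl(-\frac{D(w,\gamma t+\sqrt tN)}{t}\Bigr)\Bigr]
 =\int_\R e^{\gamma y-\gamma^2t/2}\,g_t\bigl(\rho(w,y)\bigr)\,dy .
\end{equation}
We have to show that $\P(X_t=0)=q_t(x)$. Fix $t,\eps>0$ and $y\in\R$. By
Girsanov's theorem, $Y$ and $W$ are independent standard Brownian motions on
$[0,t]$ under $d\tilde\P:=e^{-\gamma Y_t+\gamma^2t/2}\,d\P$.
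Equation~\eqref{eq:X} remains valid under $\tilde\P$.

Set $R_s:=e^{(y-Y_s)/2}$ and
\[
 C_s:=\cosh\frac{\rho(X_s,y-Y_s)}2=\frac12\bigl(R_s^{-1}+R_s+X_sR_s\bigr).
\]
It\^o's formula gives
$dR_s^{\pm1}=R_s^{\pm1}(\frac18\,ds\mp\frac12\,dY_s)$ and
$d(X_sR_s)=X_sR_s(\frac18\,ds+\frac12\,dY_s)+R_s\sqrt{X_s}\,dW_s$. Adding up,
and using $2C_sR_s=1+(1+X_s)R_s^2$, we find
\begin{equation}\label{eq:C}
\begin{split}
 dC_s&=\tfrac18C_s\,ds+\tfrac12(C_s-R_s)\,dY_s+\tfrac12R_s\sqrt{X_s}\,dW_s,\\
 d\langle C\rangle_s&=\tfrac14\bigl((C_s-R_s)^2+X_sR_s^2\bigr)\,ds
 =\tfrac14(C_s^2-1)\,ds .
\end{split}
\end{equation}
These are the drift and the quadratic variation of $\cosh(B/2)$ for a standard
Brownian motion $B$.

Accordingly, define $h_s(c):=g_s(2\arcosh c)$ for $s>0$ and $c\geq1$. This
function is smooth up to and including $c=1$, because $\arcosh^2$ is the
inverse of the entire function $v\mapsto\sum_{n\geq0}v^n/(2n)!$, whose
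derivative is positive on $[0,\infty)$. Since $g_s(r)=h_s(\cosh(r/2))$, the
heat equation $\partial_sg_s=\frac12g_s''$ reads
\[
 \partial_sh_s(c)=\tfrac18(c^2-1)\,h_s''(c)+\tfrac18c\,h_s'(c).
\]
By~\eqref{eq:C} and It\^o's formula, $(h_{t+\eps-s}(C_s))_{s\in[0,t]}$ is a
local martingale under $\tilde\P$. It is bounded by $(2\pi\eps)^{-1/2}$, so
\[
 g_{t+\eps}\bigl(\rho(x,y)\bigr)
 =\tilde\E\bigl[g_\eps\bigl(\rho(X_t,y-Y_t)\bigr)\bigr].
\]
Multiply by $e^{\gamma y-\gamma^2(t+\eps)/2}$ and integrate over $y\in\R$.
Tonelli's theorem and the shift $y\mapsto y+Y_t$ yield
\begin{equation}\label{eq:semigroup}
 q_{t+\eps}(x)=\tilde\E\bigl[e^{\gamma Y_t-\gamma^2t/2}q_\eps(X_t)\bigr]
 =\E\bigl[q_\eps(X_t)\bigr].
\end{equation}

Now let $\eps\to0$, and apply bounded convergence to the first expression
in~\eqref{eq:q}. We get $q_{t+\eps}(x)\to q_t(x)$. We also get
$q_\eps(w)\to0$ for every $w>0$, since $D(w,0)>0$. As $q_\eps(0)=1$ and
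$0\leq q_\eps\leq1$, the right-hand side of~\eqref{eq:semigroup} tends to
$\P(X_t=0)$.
\end{proof}

\section{Asymptotic behavior of the survival probability}
\label{sec:asymptotics}

In this section we prove Theorem~\ref{thm:main}. We abbreviate
$\rho(y):=\rho(x,y)$, $D(y):=D(x,y)$ and $p(t):=\P(X_t>0)$. Since
$\P^z(Z_t>0)=p(\sigma_e^2t)$, it suffices to find the asymptotics of $p$ and
then to replace $t$ by $\sigma_e^2t$.

\subsection{General results}

\begin{lemma}\label{l:D}
We have
\begin{equation}\label{eq:tails}
 \lim_{y\to\infty}\frac{D(y)}{y}=2\log(1+x),\qquad
 \lim_{y\to-\infty}\frac{e^{-y}D(y)}{|y|}=2x .
\end{equation}
Moreover, there is a constant $K=K(x)<\infty$ such that
\begin{equation}\label{eq:bound}
 0<D(y)\leq K(1+|y|)\min(1,e^y)\qquad\text{for all }y\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta:=\rho(y)-|y|>0$, so that $D(y)=\delta\,(|y|+\delta/2)$. After
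division by $e^{|y|/2}$, the relation
$2\cosh(\rho(y)/2)-2\cosh(y/2)=xe^{y/2}$ becomes
\[
 \bigl(e^{\delta/2}-1\bigr)\bigl(1-e^{-|y|-\delta/2}\bigr)=x\min(1,e^y).
\]
The second factor tends to $1$ as $|y|\to\infty$. Hence $\delta\to2\log(1+x)$
as $y\to\infty$, and $\delta\sim2xe^y$ as $y\to-\infty$. This
proves~\eqref{eq:tails}, and~\eqref{eq:bound} follows because $D$ is
continuous.
\end{proof}

Put $F_t(y):=1-e^{-D(y)/t}$. Then $0\leq F_t(y)\leq D(y)/t$, and
$F_t(y_t)\sim D(y_t)/t$ whenever $D(y_t)/t\to0$. Proposition~\ref{p:formula}
states that
\begin{equation}\label{eq:p}
 p(t)=\E\bigl[F_t(\gamma t+\sqrt tN)\bigr]
 =\frac{e^{-\gamma^2t/2}}{\sqrt{2\pi t}}
  \int_\R e^{\gamma y}e^{-y^2/(2t)}F_t(y)\,dy .
\end{equation}
Writing $e^{\gamma y}=e^{(\gamma+1)y}e^{-y}$ in the integral, we also obtain
\begin{equation}\label{eq:p.tilted}
 e^{-(\gamma+\frac12)t}p(t)=\E\bigl[e^{-V_t}F_t(V_t)\bigr],
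 \qquad V_t:=(\gamma+1)t+\sqrt tN .
\end{equation}
Below, limits are taken as $t\to\infty$ for a fixed value of $N\neq0$, and
bounds hold for $t\geq1$. We write $N^\pm:=\max(\pm N,0)$ and recall that
$\E[N^\pm]=1/\sqrt{2\pi}$.

\subsection{The supercritical regime}

Let $\gamma>0$. By~\eqref{eq:tails},
$D(\gamma t+\sqrt tN)/t\to2\gamma\log(1+x)$. Bounded convergence
in~\eqref{eq:p} gives $p(t)\to1-(1+x)^{-2\gamma}$, which
is~\eqref{eq:super}.\qed

\subsection{The critical regime}

Let $\gamma=0$. By~\eqref{eq:tails},
$D(\sqrt tN)/\sqrt t\to2\log(1+x)N^+$. Therefore $\sqrt t\,F_t(\sqrt tN)$ has
the same limit, and by~\eqref{eq:bound} it is at most $K(1+|N|)$. Dominated
convergence in~\eqref{eq:p} gives $\sqrt t\,p(t)\to\sqrt{2/\pi}\,\log(1+x)$,
which is~\eqref{eq:crit}.\qed

\subsection{The weakly subcritical regime}

Let $\gamma\in(-1,0)$. Then $e^{\gamma y}D(y)$ is integrable over $\R$
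by~\eqref{eq:bound}. As $tF_t(y)\leq D(y)$ and $tF_t(y)\to D(y)$, dominated
convergence in~\eqref{eq:p} gives
\[
 t^{3/2}e^{\gamma^2t/2}p(t)\longrightarrow
 \frac1{\sqrt{2\pi}}\int_\R e^{\gamma y}D(y)\,dy\in(0,\infty).
\]
So the limit in~\eqref{eq:weak} exists and equals~\eqref{eq:weak.simple}. The
next lemma completes the proof of~\eqref{eq:weak} by matching the two
expressions for the constant.

\begin{lemma}\label{l:constant}
For $\beta\in(0,2)$,
\[
 8\int_0^\infty(1-e^{-xa})\phi_\beta(a)\,da
 =\frac1{\sqrt{2\pi}}\int_\R e^{-\beta y/2}D(y)\,dy .
\]
\end{lemma}

\begin{proof}
Put $b:=\beta/2$. All integrands are nonnegative, so we may integrate in any
order. We use the gamma integral and the Laplace transform of a Brownian
passage time, in the form
$\int_0^\infty u^{-3/2}e^{-u-m/u}\,du=\sqrt{\pi/m}\,e^{-2\sqrt m}$ for $m>0$.
For $k>0$ they give
\begin{align*}
 \int_0^\infty\frac{\Gamma(b+1)\,u^{b-1/2}e^{-u}}{(u+k)^{b+1}}\,du
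 &=\int_0^\infty v^be^{-v}\int_0^\infty u^{-3/2}e^{-u-kv/u}\,du\,dv\\
 &=\sqrt\pi\int_0^\infty v^be^{-v-2\sqrt{kv}}\,\frac{dv}{\sqrt{kv}} .
\end{align*}
Insert this into~\eqref{eq:phi} with $k=a\cosh^2\xi$ and substitute
$v=ae^{-y}$. The result is
\[
 \phi_\beta(a)=\frac1{\sqrt{2\pi}}\int_\R e^{-by}\int_0^\infty
 e^{-y/2}\exp\Bigl(-2ae^{-y/2}\bigl(\cosh\tfrac y2+\cosh\xi\bigr)\Bigr)
 \,\xi\sinh\xi\,d\xi\,dy .
\]
By~\eqref{eq:rho}, multiplication by $e^{-xa}$ replaces $\cosh(y/2)$ with
$\cosh(\rho(y)/2)$ in the exponent. Setting
$G_r(\xi):=\sinh\xi/(\cosh r+\cosh\xi)$ and integrating over $a$, we get
\begin{equation}\label{eq:G}
 8\int_0^\infty(1-e^{-xa})\phi_\beta(a)\,da
 =\frac4{\sqrt{2\pi}}\int_\R e^{-by}\int_0^\infty
 \xi\bigl(G_{y/2}(\xi)-G_{\rho(y)/2}(\xi)\bigr)\,d\xi\,dy .
\end{equation}
Finally, let $L$ be a logistic variable, that is,
$\P(L\leq v)=\frac12(1+\tanh\frac v2)$. It has mean zero and finite variance,
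and for $\xi\geq0$ and $r\in\R$,
\[
 G_r(\xi)=\tfrac12\bigl(\tanh\tfrac{\xi-r}2+\tanh\tfrac{\xi+r}2\bigr)
 =\P(|L+r|\leq\xi).
\]
Thus $\int_0^\infty\xi(1-G_r(\xi))\,d\xi=\frac12\E[(L+r)^2]
=\frac12(\E[L^2]+r^2)$. So the inner integral in~\eqref{eq:G} equals
$(\rho(y)^2-y^2)/8=D(y)/4$.
\end{proof}

\subsection{The intermediately subcritical regime}

Let $\gamma=-1$, so that $V_t=\sqrt tN$. By Lemma~\ref{l:D}, $D(V_t)/t\to0$
and $e^{-V_t}D(V_t)/\sqrt t\to2xN^-$. Therefore $\sqrt t\,e^{-V_t}F_t(V_t)$
tends to $2xN^-$, and by~\eqref{eq:bound} it is at most $K(1+|N|)$. Dominated
convergence in~\eqref{eq:p.tilted} gives
$\sqrt t\,e^{t/2}p(t)\to\sqrt{2/\pi}\,x$, which is~\eqref{eq:inter}.\qed

\subsection{The strongly subcritical regime}

Let $\gamma<-1$, so that $V_t/t\to\gamma+1<0$. By~\eqref{eq:tails},
$D(V_t)\to0$ and $e^{-V_t}D(V_t)/t\to2x|\gamma+1|$. Therefore
$e^{-V_t}F_t(V_t)$ tends to $2x|\gamma+1|$, and by~\eqref{eq:bound} it is at
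most $K(1+|\gamma+1|+|N|)$. Dominated convergence in~\eqref{eq:p.tilted} gives
$e^{-(\gamma+\frac12)t}p(t)\to2x|\gamma+1|$. This is~\eqref{eq:strong}, and
Theorem~\ref{thm:main} is proved.\qed

\end{document}
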